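# A short proof that a trivector in nine variables defines an abelian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruson, Sam and Weyman proved that the rank four locus of a general alternating trilinear form on $\mathbb C^9$ is a $(3,3)$-polarized abelian surface. We give a direct proof: restricting the form to the kernel of its own contraction produces a nowhere vanishing vector field on the locus. We also recover their computation of $h^i(\mathcal O_X)$ for singular and non-reduced loci, by reducing it to line bundles on $\mathbb P^8$.

## 1. Introduction

Let $v$ be an alternating trilinear form on a complex vector space $W$ of dimension 9. Let $P\cong\mathbb P^8$ be the space of lines in $W$, and put $Q=(W\otimes\mathcal O)/\mathcal O(-1)$. Thus $T_P=Q(1)$ and $\det Q=\mathcal O(1)$. The forms $v(x,\cdot,\cdot)$ define a section
$$\varphi\in H^0(P,\wedge^2Q^*(1)).$$
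Its Pfaffian $f$ is a section of $\det Q^*\otimes\mathcal O(4)=\mathcal O(3)$. Let $Y=\{f=0\}$, and let $X\subset Y$ be the scheme defined by the $6\times6$ Pfaffians of $\varphi$.

**Theorem** ([GSW, Theorem 5.5 and Proposition 5.6]). *Assume that $f\neq0$ and $\dim X\le2$.*

*(a) $h^i(X,\mathcal O_X)=\binom2i$ for all $i$.*

*(b) If $X$ is smooth, it is a torsor under an abelian surface.*

*(c) If $X$ is smooth, $\mathcal O_X(1)$ is an indecomposable polarization of type $(3,3)$.*

In [GSW], part (a) is stated for $v\in U^{\rm gen}$, where each rank stratum of $\varphi$ is empty or has the expected codimension. This implies our hypothesis. Parts (b) and (c) concern $v\in U^{\rm sm}$, where the strata are also smooth. So the statement above covers theirs in full. In (a), $X$ may be singular or non-reduced.

This is the central result of [GSW] and the model for its other examples. We do not treat those examples, but Lemma 1 also reproves the general criterion [GSW, Theorem 3.1] used in them.

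### Previous proofs

The proof in [GSW] starts from the seven-term Józefiak–Pragacz resolution of a generic Pfaffian ideal. It specializes the resolution by Eagon–Northcott generic perfection and applies Borel–Weil–Bott to its terms. It then deduces (b) from Kawamata's characterization of abelian varieties, and (c) from a known result on the quadrics containing $(1,9)$-polarized surfaces.

Later work quotes this proof [GS, BMT]. The extension to arbitrary fields in [RS2, §3] lifts to characteristic zero and invokes it. In the opposite direction, one can start from a genus two curve and construct the cubic (Coble; see [Be]) or the trivector [RS1]. I know of no earlier direct proof other than that of [GSW].

### What is new

The contribution is the proof, which has three parts.

- **A vector field (§2).** Along a smooth $X$, the kernel of $\varphi$ has rank 4. The restriction of $v$ to it is a 3-form in four variables, hence a vector. This vector is tangent to $X$ and nonzero, which forces the components of $X$ to be abelian.
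- **The type $(3,3)$ (§3).** Linear algebra shows that $f$ is, up to scalar, the only cubic singular along $X$. So the commutators in the theta group are cube roots of unity.
- **Singular loci (§4).** Part (a) follows by taking the tensor square of $\varphi$ and using the Euler sequence.

Sections 2 and 3 prove the whole theorem for smooth $X$ without any resolution. Section 4 is independent of them. None of the five results listed above as inputs to [GSW] is used, nor is the classification of surfaces. Apart from textbook facts we quote one classical degree formula, and the final remark shows how to avoid it.

## 2. The vector field

The first lemma is classical (compare [Ma]). We include a short proof.

**Lemma 1.** *Let $Z$ be a connected smooth complex projective variety of dimension $g$, with a nowhere vanishing holomorphic $g$-form $\sigma$. Suppose that either*

*(i) $g=2$ and $Z$ has a nonzero vector field, or*

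*(ii) $h^1(\mathcal O_Z)=g$.*

*Then $Z$ is a torsor under its Albanese variety.*

*Proof.* Consider the evaluation pairing
$$H^0(\Omega^1_Z)\times H^0(T_Z)\to H^0(\mathcal O_Z)=\mathbb C.$$
The map $\xi\mapsto\iota_\xi\sigma$ identifies $T_Z$ with $\Omega_Z^{g-1}$, and $\alpha\wedge\iota_\xi\sigma=\alpha(\xi)\sigma$. So this pairing is the cup product $H^{1,0}\times H^{g-1,0}\to H^{g,0}$. Its complex conjugate is
$$H^1(\mathcal O_Z)\times H^{g-1}(\mathcal O_Z)\to H^g(\mathcal O_Z),$$
which is perfect by Serre duality, since $\omega_Z\cong\mathcal O_Z$. Hence evaluation is a perfect pairing. In particular, a nonzero 1-form takes the constant value 1 on some vector field, so it has no zeros.

In case (i), take $\xi\ne0$ and $\alpha$ with $\alpha(\xi)=1$. The form $\iota_\xi\sigma$ is nonzero and kills $\xi$, so it is independent of $\alpha$. Thus $h^0(\Omega^1_Z)\ge g$ in both cases, and $H^0(\Omega^1_Z)\otimes\mathcal O_Z\to\Omega^1_Z$ is an isomorphism. The Albanese map is therefore a finite étale cover. So $Z$ is a complex torus, and the Albanese map is an isomorphism. ∎

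Case (ii) gives [GSW, Theorem 3.1] over any field of characteristic zero by the Lefschetz principle, since the canonical map to the Albanese torsor commutes with field extension.

For the rest of §2 and in §3, assume that $X$ is smooth of dimension at most 2.

**Proposition 2.** *Every connected component of $X$ is a torsor under an abelian surface.*

*Proof.* **Local equations.** The scheme $X$ is defined by $\varphi^3=0$. At a point where $\varphi$ has rank at most 2, the derivative $3\varphi^2\,d\varphi$ vanishes, so $X$ would have an 8-dimensional tangent space. Hence $\varphi$ has rank 4 along $X$, and $K=\ker(\varphi|_X)\subset Q|_X$ is a subbundle of rank 4.

Near a point of $X$, split off a nondegenerate block of rank 4 from $\varphi$. Let $e_1,\dots,e_4$ be a frame of its orthogonal complement, lifted to $W$-valued functions, and let $x$ be a local generator of $\mathcal O(-1)$. Put $t_{ij}=v(x,e_i,e_j)$. Then
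$$I_X=(t_{ij})_{i<j},\qquad f=\text{unit}\cdot(t_{12}t_{34}-t_{13}t_{24}+t_{14}t_{23}).\tag{1}$$
Since $X$ is smooth of dimension at most 2, the six $t_{ij}$ are part of a coordinate system and $X$ has pure dimension 2.

Along $X$ the $e_i$ span $K$, so $dt_{ij}=v(dx,e_i,e_j)$ there. The normal sequence is therefore (as in [RS2, §3])
$$0\to T_X\to Q(1)|_X\xrightarrow{\ \delta\ }\wedge^2K^*(1)\to0,\qquad \delta(y)=v(y,\cdot,\cdot)|_K.$$

**The canonical bundle.** The Pfaffian of the nondegenerate form on $Q/K$ gives $\det(Q/K)\cong\mathcal O_X(2)$. Hence $\det K^*\cong\mathcal O_X(1)$. The normal bundle has determinant $(\det K^*)^{3}\otimes\mathcal O_X(6)\cong\mathcal O_X(9)$, so $\omega_X\cong\mathcal O_X$ by adjunction.

**The vector field.** We have $v(x,a,b)=0$ for $a,b\in K$, so $v$ induces a 3-form on $K$. This is a global section $\xi$ of
$$\wedge^3K^*\cong K\otimes\det K^*\cong K(1)\subset T_P|_X.$$
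At each point, $v|_K=\iota_\xi\mu$ for a volume form $\mu$ on $K$. Therefore
$$\delta(\xi)=\iota_\xi\iota_\xi\mu=0,$$
and $\xi$ is tangent to $X$. If $\xi$ vanished at a point, $\delta$ would kill $K(1)$ there and have rank at most 4. But $\delta$ has rank 6. So $\xi$ vanishes nowhere, and Lemma 1(i) applies to every component. ∎

## 3. Connectedness and the polarization

For $w\in W$, let $\partial_wf$ be the derivative of $f$ in the direction $w$.

**Lemma 3.** *Let $Z$ be a connected component of $X$.*

*(i) $Z$ lies in no hyperplane.*

*(ii) Every quadratic form vanishing on $Z$ equals $\partial_wf$ for a unique $w\in W$.*

*(iii) If a linear subspace of $P$ meets $Z$ and all the $\partial_wf$ vanish on it, then it is a point.*

*Proof.* Let $N$ be the normal bundle of $Z$. By (1), the Hessian of $f$ is nondegenerate on $N$. It gives an isomorphism $N(-1)\cong N^*(2)$ (compare [Al] and [PRRS, §2]). The composite surjection
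$$W\otimes\mathcal O_Z\to Q|_Z\to N(-1)\cong N^*(2)$$
sends $w$ to the class of $\partial_wf$ modulo $I_Z^2$.

Its kernel $R$ is an extension of $T_Z(-1)\cong\mathcal O_Z(-1)^{\oplus2}$ by $\mathcal O_Z(-1)$. The inverse of an ample line bundle on an abelian surface has no $H^0$ or $H^1$, so the same holds for $R$ and $R(-1)$. Consequently
$$H^0(N^*(1))=0,\qquad W\xrightarrow{\ \sim\ }H^0(N^*(2)).$$

By the first equality, a linear form vanishing on $Z$ vanishes to second order, so it is zero. This proves (i).

By the second, a quadratic form vanishing on $Z$ differs from a unique $\partial_wf$ by a quadratic form singular along $Z$. The singular locus of a quadric is linear, so the difference is zero by (i). This proves (ii).

By (1), the common zero locus of the $\partial_wf$ coincides with $Z$ near $Z$. So a subspace as in (iii) lies in $Z$. An abelian surface contains no line, which proves (iii). ∎

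### Proof of (b)

We use the following formula ([JLP]; the twisted form is in [HT]). Let $\mathcal E$ be a vector bundle of even rank $n$ on a smooth projective variety, and $M$ a line bundle. Suppose that the Pfaffian scheme where a section of $\wedge^2\mathcal E^*\otimes M$ has rank at most $n-4$ is empty or of codimension 6. Then its class in rational cohomology is
$$\det\begin{pmatrix}c_3&c_4&c_5\\c_1&c_2&c_3\\0&1&c_1\end{pmatrix},\qquad c_i=c_i(\mathcal E^*\otimes M^{1/2}),$$
where the square root is formal.

Let $u$ be half the hyperplane class of $P$. The Euler sequence gives
$$c\big(Q^*(\tfrac12)\big)=\frac{(1+u)^9}{1+3u}=1+6u+18u^2+30u^3+36u^4+18u^5+\cdots.$$
The determinant is $(30\cdot78-36\cdot36+18\cdot6)u^6=18(2u)^6$. So $X$ is nonempty, of degree 18.

By Riemann–Roch and Lemma 3(i), each component $Z$ has degree $2h^0(\mathcal O_Z(1))\ge18$. Hence $X$ is connected, and (b) follows from Proposition 2. We also obtain
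$$H^0(\mathcal O_X(1))=W^*.\tag{2}$$
∎

### Proof of (c)

We first show that every cubic form $f'$ singular along $X$ is a multiple of $f$. By Lemma 3(ii), there is $A\in\operatorname{End}W$ with $\partial_wf'=\partial_{Aw}f$ for all $w$. Viewing cubics as symmetric trilinear forms, we have $f'(w,y,z)=f(Aw,y,z)$. By symmetry, $A$ can be moved from one argument of $f$ to another. (Such endomorphisms form Harrison's centre of $f$ [Hn].)

For $[x]\in X$ we have $f(x,x,\cdot)=0$. Hence, for all $z$,
$$f(Ax,x,z)=f(x,x,Az)=0,\qquad f(Ax,Ax,z)=f(x,x,A^2z)=0.$$
So all the $\partial_zf$ vanish on the span of $x$ and $Ax$. By Lemma 3(iii), $x$ is an eigenvector of $A$. Since $X$ is irreducible, it lies in a single eigenspace. Since it spans $P$, the endomorphism $A$ is a scalar, and $f'\in\mathbb Cf$.

Let $(d_1,d_2)$ be the type of $L=\mathcal O_X(1)$. By (2), $d_1d_2=9$. We recall the basic facts on theta groups [BL, Chapter 6]. The translations preserving $L$ form a group $\Gamma\cong(\mathbb Z/d_1\times\mathbb Z/d_2)^2$. They lift to linear automorphisms of $H^0(L)=W^*$. The commutator of lifts of $a$ and $b$ is a scalar $e(a,b)$, and $e$ is a nondegenerate pairing on $\Gamma$.

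Each lift preserves $X$, so it multiplies $f$ by a scalar. Commutators therefore fix $f$, which means that $e(a,b)^3=1$. Nondegeneracy gives $3\Gamma=0$, so $(d_1,d_2)=(3,3)$.

Finally, if $(X,L)$ were a product of polarized elliptic curves, both would have degree 3. Then $X$ would contain a plane cubic. The quadrics $\partial_wf$ would vanish on its plane, contradicting Lemma 3(iii). ∎

## 4. Singular loci: proof of (a)

Now assume only that $f\ne0$ and $\dim X\le2$. Let $J\subset\mathcal O_Y$ be the ideal of $X$ in $Y$.

Put $F=Q(-1)$ and $G=Q^*$. Regard $\varphi$ as a complex $C=[F\to G]$ in degrees $-1,0$. It is injective, and we call its cokernel $E$. The map $\psi=f\varphi^{-1}\colon G(-3)\to F$ is skew-symmetric, and its entries are the $6\times6$ Pfaffians of $\varphi$, up to sign.

Near a point outside $X$ we can split off a nondegenerate block of rank 6. So in suitable frames of $F$ and $G$,
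$$\varphi=\operatorname{diag}(f,f,1,\dots,1),\qquad\psi=\operatorname{diag}(1,1,f,\dots,f).\tag{3}$$
In particular, $E$ is a vector bundle of rank 2 on $Y\setminus X$.

The involution $\tau(a\otimes b)=(-1)^{\deg a\deg b}\,b\otimes a$ splits the tensor square of $C$ into its $+1$ and $-1$ eigencomplexes:
$$C\otimes C=\Sigma\oplus\Lambda.$$
Squares of complexes were applied to Pfaffian schemes by Walter [Wa]. Up to twists and line bundle terms, $\Sigma$ and $\Lambda$ are the two halves of the Józefiak–Pragacz complex (see [GM, §3.3]). We assume nothing about that complex: formula (3) is the only local calculation needed.

**Lemma 4.** *The only nonzero cohomology sheaves of $\Sigma$ and $\Lambda$ are*
$$\mathcal H^{-1}(\Sigma)=\mathcal O_Y(-1),\quad\mathcal H^0(\Sigma)=S^2E,\qquad\mathcal H^{-1}(\Lambda)=(S^2E)(-3),\quad\mathcal H^0(\Lambda)=J(2).$$

*Proof.* Let $j\colon P\setminus X\to P$ be the inclusion. For a coherent sheaf $M$ on $P$, write $\operatorname{pd}M$ for the largest projective dimension of its stalks. Since $X$ has codimension at least 6, the Auslander–Buchsbaum formula gives $\operatorname{depth}_XM\ge6-\operatorname{pd}M$. Hence [Ha, Exercises III.2.3 and III.3.4]:

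$(*)$ *The map $M\to j_*j^*M$ is injective if $\operatorname{pd}M\le5$, and bijective if $\operatorname{pd}M\le4$.*

The complex $C\otimes C$ is quasi-isomorphic to $[F\otimes E\to G\otimes E]$. So its cohomology sheaves are
$$\mathcal H^0=E\otimes E,\qquad \mathcal H^{-1}=\ker(F\otimes E\to G\otimes E).$$
Thus $\mathcal H^0(\Sigma)=S^2E$ and $\mathcal H^0(\Lambda)=\wedge^2E$. Since $\operatorname{pd}E\le1$ and $j_*j^*$ is left exact, $(*)$ gives $\mathcal H^{-1}=j_*j^*\mathcal H^{-1}$.

The formula
$$a\otimes b\longmapsto\psi a\otimes b-a\otimes\psi b$$
maps $(G\otimes G)(-3)$ to the cycles of degree $-1$ in $C\otimes C$, and it anticommutes with $\tau$. The image of this cycle in $F\otimes E$ is $\psi a\otimes\bar b$. So by (3), the formula induces an isomorphism $(E\otimes E)(-3)\cong\mathcal H^{-1}$ outside $X$. Taking eigensheaves,
$$\mathcal H^{-1}(\Sigma)=j_*j^*(\wedge^2E)(-3),\qquad\mathcal H^{-1}(\Lambda)=j_*j^*(S^2E)(-3).\tag{4}$$

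Next, $a\wedge b\mapsto b(\psi a)$ maps $\wedge^2G$ onto $I_X(2)$. Since $\psi\varphi=f$, it induces a surjection $\gamma\colon\wedge^2E\to J(2)$. Outside $X$ this is a surjection of line bundles on $Y$, so it is an isomorphism there.

For $B=\Sigma$ or $\Lambda$, the map $B^{-2}\to B^{-1}$ is injective, and the exact sequence
$$0\to\mathcal H^{-1}(B)\to B^{-1}/B^{-2}\to B^0\to\mathcal H^0(B)\to0$$
shows that $\operatorname{pd}\mathcal H^0(B)\le\operatorname{pd}\mathcal H^{-1}(B)+2$. Now apply $(*)$ three times.

1. Since $\operatorname{pd}\mathcal O_Y=1$, formula (4) and $\gamma$ give $\mathcal H^{-1}(\Sigma)=\mathcal O_Y(-1)$.
2. Hence $\operatorname{pd}S^2E\le3$, and (4) gives $\mathcal H^{-1}(\Lambda)=(S^2E)(-3)$.
3. Hence $\operatorname{pd}\wedge^2E\le5$. The kernel of $\gamma$ is supported on $X$, so it is zero. ∎

**Lemma 5.** *The hypercohomology of $\Lambda(-2)$ is $\mathbb C$, in degree 2. That of $\Sigma(-5)$ is $\mathbb C$, in degree 4.*

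*Proof.* Splice $\varphi$ with the Euler sequences for $F$ and $G$ to get
$$C'=[\mathcal O(-2)\to W\otimes\mathcal O(-1)\to W^*\otimes\mathcal O\to\mathcal O(1)],$$
in degrees $-2,\dots,1$. The complex $C$ is a quotient of a subcomplex of $C'$, and both maps are quasi-isomorphisms of complexes of vector bundles. Their tensor squares are quasi-isomorphisms commuting with $\tau$. So we may compute with the eigencomplexes $\Sigma'$ and $\Lambda'$ of $C'\otimes C'$.

The term of $C'\otimes C'$ in degree $k$ is a sum of copies of $\mathcal O(k)$, for $-4\le k\le2$. The top term $\mathcal O(2)$ is the square of a line bundle in odd degree, so it lies in $\Lambda'$. The bottom term $\mathcal O(-4)$ is the square of a line bundle in even degree, so it lies in $\Sigma'$.

The bundles $\mathcal O(-1),\dots,\mathcal O(-8)$ have no cohomology on $P$. So the only contribution to $\Lambda'(-2)$ is $H^0(\mathcal O)$, in degree 2. The only contribution to $\Sigma'(-5)$ is $H^8(\mathcal O(-9))$, in degree $8-4=4$. ∎

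### Proof of (a)

Put $S=(S^2E)(-5)$. Lemma 4 gives two long exact sequences:
$$\cdots\to\mathbb H^i(\Sigma(-5))\to H^i(S)\to H^{i+2}(\mathcal O_Y(-6))\to\mathbb H^{i+1}(\Sigma(-5))\to\cdots,$$
$$\cdots\to\mathbb H^i(\Lambda(-2))\to H^i(J)\to H^{i+2}(S)\to\mathbb H^{i+1}(\Lambda(-2))\to\cdots.$$

Since $Y$ is a cubic in $\mathbb P^8$, the only cohomology of $\mathcal O_Y(-6)$ is $H^7=\mathbb C$. By Lemma 5, the first sequence gives $h^4(S)=h^5(S)=1$, with all other groups zero. The second then gives $h^2(J)=2$ and $h^3(J)=1$, with all other groups zero.

The only cohomology of $\mathcal O_Y$ is $H^0=\mathbb C$. So the sequence $0\to J\to\mathcal O_Y\to\mathcal O_X\to0$ gives
$$h^0(\mathcal O_X)=1,\qquad h^1(\mathcal O_X)=2,\qquad h^2(\mathcal O_X)=1.$$
∎

**Remark.** This section can replace the degree formula in §3. Part (a) shows that $X$ is nonempty and connected. For (2), twist the argument above by $\mathcal O(1)$. Then $\Sigma'(-4)$ and $\mathcal O_Y(-5)$ have no cohomology. Neither does $\Lambda'(-1)$, because its only contributing terms form the evaluation map $W^*\otimes\mathcal O\to\mathcal O(1)$. So $J(1)$ has no cohomology, and $H^0(\mathcal O_X(1))=W^*$.
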